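\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conclusion}[thm]{Conclusion}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\Spl}{Spl}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\NN}{\mathbb N}
\newcommand{\B}{\mathfrak B}
\newcommand{\F}{\mathcal F}

\title{A linear order can force any theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shelah and Simon found an $\omega$-stable theory all of whose expansions by a linear order interpret pseudofinite arithmetic. We show that pseudofinite arithmetic can be replaced by any consistent countable theory, for instance true arithmetic, and that the $\omega$-stable theory can be taken to be NDOP and of finite Morley rank. The interpretation is uniform and has no parameters. We also show that there is no such example without the finite cover property, and in particular no uncountably categorical one.
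\end{abstract}

How much tameness can a structure keep when its universe has to be linearly ordered? Answering a question of Chernikov, Shelah and Simon \cite{SS} showed that an infinite vector space over $\mathbb F_p$ acquires the independence property under every linear order. They also built an $\omega$-stable NDOP theory of depth 2 whose ordered expansions all interpret pseudofinite arithmetic, with parameters and in an elementary extension. We know of no later strengthening of that theorem. Their example has infinite Morley rank, and the arithmetic it produces has a largest number. This leaves open whether an order can force even Robinson's arithmetic $\mathsf Q$. We prove two results.

1) For every consistent countable theory $S$, there is an $\omega$-stable, NDOP, shallow theory of finite Morley rank all of whose expansions by a linear order interpret a model of $S$ (Theorem \ref{main}).

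2) A countable complete theory without the finite cover property has an expansion by a linear order which interprets neither $\mathsf Q$ nor pseudofinite arithmetic (Conclusion \ref{tame}).
\medskip

So the conclusion of 1) is as strong as a statement about interpretations can be, and by 2) finite Morley rank cannot be improved to uncountable categoricity. Our bound on the rank does not depend on $S$. We do not know the least possible rank, and we do not claim depth 2.

The idea for 1) is to store larger and larger finite pieces of arithmetic in the twisting of double covers of long cycles, where first-order logic cannot see them. An order lets us read one piece, and that piece contains the combinatorics needed to read the next. If this goes on forever, the union of the pieces is closed under successor. If it stops, induction has failed inside some piece, and this too gives a definable set closed under successor. Either set is enough to interpret $S$.

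Several ingredients come from elsewhere. Building a stable theory from finite pieces of growing size is the method of \cite{SS}. Hiding a parity in a double cover is in the spirit of Cai, F\"urer and Immerman \cite{CFI}. Reading a parity from an arbitrary order and a family of subsets goes back to Gurevich's example in order-invariant logic (see \cite[Chapter 5]{Lib}). We also use Solovay's shortening of cuts (see \cite[Chapter V]{HP}) and the satisfaction predicates of Kleene and Craig--Vaught \cite{CV}.

\section{Without the finite cover property}

In this section $T$ is a countable complete theory with infinite models and without the finite cover property. Equivalently, $T$ is stable and $T^{eq}$ eliminates $\exists^\infty$ \cite[II.4]{Sh}. We may assume that $T$ eliminates quantifiers in a relational language $\mathcal L$. We use two known results.

\begin{fact}[{\cite[Proposition 1.1]{SS}}]\label{companion}
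The theory of models of $T$ with a dense linear order without endpoints has a model companion $\tilde T$. In $\tilde T$, the type of a set which is algebraically closed in the sense of $T$ is determined by its $\mathcal L$-type and its ordering.
\end{fact}

\begin{fact}[\cite{BK}, applied in $T^{eq}$]\label{BK}
Let $\xi(u_1,\dots,u_n;r)$ be an $\mathcal L$-formula, where the $u_i$ are tuples of the same length. Call a set of tuples homogeneous over $r$ if any $n$ distinct members of it satisfy $\xi(\,\cdot\,;r)$. Then the set of $r$ over which there is an infinite homogeneous set is definable.
\end{fact}

\begin{prop}
Every completion of $\tilde T$ eliminates $\exists^\infty$ in all imaginary sorts.
\end{prop}

\begin{proof}
Work in a monster model. Let $\sim_t$ be a definable family of equivalence relations on definable sets of tuples, and let $\psi(x,y;t)$ say that $x$ and $y$ lie in different classes. Suppose that $\sim_c$ has infinitely many classes. By compactness, it is enough to find a formula $\delta(t)$, true of $c$, all of whose solutions have this property.

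By Fact \ref{companion} and compactness, $\psi$ is equivalent to a finite disjunction of formulas $\exists z\,(\phi(x,y,t,z)\wedge\theta(z))$ of the following form. The formula $\theta$ is quantifier-free in $<$. The formula $\phi$ is in $\mathcal L$, and implies that $z$ lists an $\mathcal L$-definable finite set $Z(x,y,t)$ containing the entries of $x,y,t$. By Ramsey's theorem there are one such disjunct and an array $(a_i,z_{ij})_{i<j\in\mathbb Q}$, indiscernible over $c$, such that $\phi(a_i,a_j,c,z_{ij})\wedge\theta(z_{ij})$ holds for all $i<j$.

Regard a coordinate of $z_{ij}$ as a function of $(i,j)$. If its value occurs in $z_{kl}$ for another pair $(k,l)$, then one of $i,j$ is not among $k,l$. Moving that index shows that the coordinate does not depend on it. Let $r$ list the constant coordinates, let $u_i$ list the values at $i$ of those which depend on exactly one index, and let $v_{ij}$ list the remaining entries of $z_{ij}$, all without repetition. Then all the entries of $r$, the $u_i$ and the $v_{ij}$ are distinct. The tuple $v_{ij}$ lists the set $Z'(r,u_i,u_j)$ obtained from $Z(a_i,a_j,c)$ by removing the entries of $r,u_i,u_j$. Rewrite $\phi(a_i,a_j,c,z_{ij})$, together with this last statement, as an $\mathcal L$-formula $\phi'(r,u_i,u_j,v_{ij})$.

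Let $\xi(u^1,\dots,u^4;r)$ say that $\exists v\,\phi'(r,u^k,u^l,v)$ holds for all $k<l$, that the entries of $r,u^1,\dots,u^4$ are distinct, and that the six sets $Z'(r,u^k,u^l)$ avoid these entries and each other. As $T$ is stable, $(u_i)$ is an $\mathcal L$-indiscernible set over $r$, so it is homogeneous for $\xi$. Let $\delta(t)$ say that there is a tuple $r'$, ordered like $r$ and containing $t$ where $r$ contains $c$, over which there is an infinite homogeneous set. This is a formula by Fact \ref{BK}.

Suppose that $\delta(c')$ holds with witness $r'$ in a model $M$ of $\tilde T$. By compactness, an $\mathcal L$-elementary extension of $M$ contains tuples $u'_i,v'_{ij}$, for $i<j<\omega$, which satisfy $\phi'(r',u'_i,u'_j,v'_{ij})$ and whose entries are distinct and outside $M$. Order these entries and $r'$ as in the original array. Amalgamate this order with that of $M$ over $r'$, and extend it to a dense order without endpoints on a larger model of $T$. The chosen disjunct, which is existential, now holds with parameter $c'$ along an infinite sequence. Since $M$ is existentially closed, it holds along arbitrarily long finite sequences in $M$. So $\sim_{c'}$ has infinitely many classes.
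\end{proof}

In a model of $\mathsf Q$, or an infinite model of pseudofinite arithmetic, the initial segments form a definable family with finite members of every positive size. Uncountably categorical countable theories do not have the finite cover property \cite{Kei}. We obtain the following.

\begin{conclusion}\label{tame}
A countable complete theory without the finite cover property, and in particular an uncountably categorical one, has an expansion by a linear order no model of which interprets $\mathsf Q$ or pseudofinite arithmetic, even with parameters.
\end{conclusion}

\section{The counterexample}

\begin{thm}\label{main}
Let $S$ be a consistent theory in a countable language. There is a complete theory $T$ in a finite language such that:
\begin{enumerate}[(1)]
\item $T$ is $\omega$-stable of finite Morley rank, NDOP and shallow;
\item a single interpretation without parameters yields a model of $S$ in every expansion of every model of $T$ by a linear order.
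\end{enumerate}
The language of $T$ and a bound on its rank can be chosen independently of $S$.
\end{thm}

Write $s$ for the successor function and, for $H\subseteq\NN$, put $\NN_H=(\NN;0,s,+,\times,H)$. The appendix reduces the theorem to the next proposition, whose proof occupies this section.

\begin{prop}\label{reduced}
Let $H$ be an infinite set of even squares and $\sigma$ a universal sentence true in $\NN_H$. There is a complete theory $T$ satisfying (1) such that fixed formulas without parameters define, in every ordered model of $T$, a model of $\sigma$ having $\NN_H$ as a substructure. The language of $T$ is finite. It and the bound on the rank depend only on $\sigma$.
\end{prop}

\subsection{The base}

By induction on $n$ we choose a number $b=b_n$, called a \emph{level}, and some finite sets attached to it. All the points chosen, including the levels, are distinct odd squares.

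First choose a set $W_b$ of $n+1$ points $w_0<\dots<w_n$. Let $\rho$ be the cyclic permutation $w_0\mapsto w_1\mapsto\dots\mapsto w_n\mapsto w_0$. We call $w_0$ \emph{first} and $w_n$ \emph{last}.

If $n\geq1$, write out all the subsets of $W_b$ one after another in a single list, of length $r$ say. Choose points $P_b=\{p_1,\dots,p_r\}$ and let $\pi(p_l)$ be the $l$-th entry of the list. Each fibre of $\pi:P_b\to W_b$ has $2^n$ points, and every subset of $W_b$ is the image of a possibly empty interval $\{p_{l+1},\dots,p_{l'}\}$. For each $l$ choose a set $X_{p_l}$, called a \emph{block}, of size $m_l$, where
\[
m_1=n+1,\qquad m_{l+1}=1+2^{\,n(m_1+\dots+m_l)}.
\]

Finally choose $d_n$ larger than all the points and block sizes used so far, and choose $b_n>2^{d_n^3}$. We write $b^+$ for the level after $b$. Let $W,P,X$ be the unions of the sets $W_b$, $P_b$, $X_p$ respectively.

The \emph{base} $\B$ has universe $\NN$. Its language has $0$, $s$, $H$, predicates for the levels, for $W,P,X$ and for the first points, the maps $b\mapsto b^+$ and $\rho$, and the natural maps
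\[
X\longrightarrow P\overset{\pi}{\longrightarrow}W\longrightarrow\{\text{levels}\}.
\]
Partial functions are represented by their graphs. The base has no order and no arithmetic. A point is \emph{marked} if it is a level or lies in $H\cup W\cup P\cup X$. Marked points are squares, so the gaps between them tend to infinity.

\subsection{The hidden relations}

For each level $b=b_n$ we define an expansion $\B_b$ of $\B$ by the following finite relations, which we call \emph{hidden}.
\begin{itemize}
\item The set $U=[0,b^+]$, its usual order $\prec$, and the graphs $\Add$ and $\Mul$ of addition and multiplication restricted to $U$.
\item The set $\Sm=[0,d_{n+1})$ of \emph{small} numbers.
\item A four-place relation, written $t\in[e]$, between $t\in\Sm^3$ and $e\in U$. The sets $[e]$ with $e<2^{|\Sm|^3}$ list the subsets of $\Sm^3$ so that each comes after its proper subsets. The other sets $[e]$ are empty.
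\item The relation $G(i,x)$, saying that $x$ is the $i$-th element, counting from $0$, of a block of level $b^+$.
\end{itemize}

Say that $e$ \emph{separates $i$ and $i'$ at $x$} if, for some $v\in W_b$, exactly one of $(i,x,v)$ and $(i',x,v)$ is in $[e]$. Let $\Spl_e(i,i')$ be the set of $p\in P_{b^+}$ such that $e$ separates $i$ and $i'$ at some $x\in X_p$. Say that $e$ is \emph{faithful} if, for all small $i,i'$ and all $x$ in blocks of level $b^+$, it separates $i$ and $i'$ at $x$ whenever exactly one of $G(i,x)$ and $G(i',x)$ holds.

Let $\Theta(b)$ be the conjunction of the following statements. Their quantifiers range over $U$, and formulas of the base are always evaluated in the whole base.
\begin{enumerate}[(a)]
\item $\Add(x,0,z)\leftrightarrow z=x$ and $\Mul(x,0,z)\leftrightarrow z=0$, and for $y\neq b^+$,
\begin{align*}
\Add(x,sy,z)&\leftrightarrow\exists u\,(\Add(x,y,u)\wedge z=su),\\
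\Mul(x,sy,z)&\leftrightarrow\exists u\,(\Mul(x,y,u)\wedge\Add(u,x,z)).
\end{align*}
\item If $w\in W_{b^+}$ is not last, then $w\prec\rho w$.
\item Some $[e]$ is $\Sm^3$. If $t\in[e]$, then $[e']=[e]\setminus\{t\}$ for some $e'\prec e$.
\item For every faithful $e$ and every $f$, there are small $i,i',j,j'$ with
\[
\pi\bigl(\Spl_e(i,i')\setminus\Spl_e(j,j')\bigr)=\{w\in W_{b^+}:(w,w,w)\in[f]\}.
\]
\end{enumerate}

\begin{lemma}
$\Theta(b)$ holds in $\B_b$.
\end{lemma}

\begin{proof}
Only (d) needs an argument. Let $p_1,\dots,p_r$ and $m_1,\dots,m_r$ belong to the level $b^+$, and let $0\leq l<r$. We have $m_{l+1}>2^{|W_b|(m_1+\dots+m_l)}$. By the pigeonhole principle, there are distinct $i,i'<m_{l+1}$ which $e$ separates at no point of $X_{p_1}\cup\dots\cup X_{p_l}$. Each later block has an $i$-th element, and by faithfulness $e$ separates $i$ and $i'$ there. So $\Spl_e(i,i')=\{p_{l+1},\dots,p_r\}$. The empty set is $\Spl_e(0,0)$. Hence every interval of $P_{b^+}$ is a difference of two such sets, and (d) follows from the choice of $\pi$.
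\end{proof}

Only universal statements can be built into our structure, so we make $\Theta$ universal. Write it using $\neg$, $\wedge$ and $\exists$. For each subformula $\exists z\,\psi(\bar y,z)$, add a hidden relation $R_\psi(\bar y,u)$ on $U$, which holds in $\B_b$ when some $z\preceq u$ satisfies $\psi(\bar y,z)$. Here $b$ is treated as a constant. Let $\psi^\circ$ be obtained from $\psi$ by replacing each outermost $\exists z\,\psi'(\bar y,z)$ with $R_{\psi'}(\bar y,b^+)$.

We also fix a finite list $\Pi$ of universal sentences about $\Add$ and $\Mul$, all true of the graphs of $+$ and $\times$ on $\NN$. It says that $\Add$ and $\Mul$ are single-valued, and it contains
\begin{gather*}
\Add(x,0,x),\qquad \Add(x,y,z)\to\Add(x,sy,sz),\\
\Mul(x,0,0),\qquad \Mul(x,y,u)\wedge\Add(u,x,z)\to\Mul(x,sy,z),\\
\Add(y,y',t)\wedge\Add(x,y,u)\wedge\Add(u,y',z)\to\Add(x,t,z),\\
\Mul(y,y',t)\wedge\Mul(x,y,u)\wedge\Mul(u,y',z)\to\Mul(x,t,z),\\
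\Add(y,y',t)\wedge\Mul(x,y,u)\wedge\Mul(x,y',u')\wedge\Add(u,u',z)\to\Mul(x,t,z).
\end{gather*}
It also contains $\sigma$. In all these sentences we name each subterm by a new variable and put its definition among the hypotheses. Every member of $\Pi$ is then a \emph{Horn} implication: each hypothesis, and the conclusion, is an $\Add$ atom, a $\Mul$ atom or a formula of the base.

The following universal statements hold in every $\B_b$.
\begin{enumerate}[(U1)]
\item Each hidden relation holds only of elements of $U$. The relation $\prec$ is a linear order on $U$ with least element $0$ and greatest element $b^+$, and $b\in U$. We have $sx\in U$ if and only if $x\in U\setminus\{b^+\}$, and then $sx$ is the immediate $\prec$-successor of $x$.
\item The points of $W_b$, $W_{b^+}$, $P_{b^+}$ and the blocks of level $b^+$ are small.
\item $\Pi$ holds when its variables range over $U$.
\item $\Theta^\circ$ holds. For $\bar y,u$ in $U$ we have $R_\psi(\bar y,0)\leftrightarrow\psi^\circ(\bar y,0)$ and, if $u\neq b^+$,
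\[
R_\psi(\bar y,su)\leftrightarrow R_\psi(\bar y,u)\vee\psi^\circ(\bar y,su).
\]
\end{enumerate}
Write their conjunction as $\forall\bar x\,\chi(b,\bar x)$. Here $\chi$ is a Boolean combination of formulas of the base and of hidden atoms $R_1(\bar y_1),\dots,R_k(\bar y_k)$, whose arguments are among the variables $\bar x$. By (U1), every hidden relation occurs in this list with distinct variables as arguments. The formula $\chi$ depends only on $\sigma$.

\subsection{The full structure}

We now define a structure $M_0$ with four sorts: the base $N$, the nodes $V$, the carriers $C$ and the cover $E$. To obtain a one-sorted structure, take their disjoint union.

\emph{Tracks.} For a level $b$ and a tuple $\bar x$, let $\eta(b,\bar x)\in\{0,1\}^k$ record the truth values of the atoms $R_j(\bar y_j)$ in $\B_b$. Let $K(b,\bar x)$ be the set of vectors in $\{0,1\}^k$ which make $\chi(b,\bar x)$ true when substituted for those atoms. Then $\eta(b,\bar x)\in K(b,\bar x)$, and the function $K$ is definable in $\B$. We call $(b,\bar x)$ a \emph{track} of level $b$, with \emph{kind} $K(b,\bar x)$ and \emph{label} $\eta(b,\bar x)$. For all $\eta\in K\subseteq\{0,1\}^k$ and all $n\in N$, we add a \emph{spare track} $(b,K,\eta,n)$ of level $b$, kind $K$ and label $\eta$.

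\emph{Nodes.} A node is a pair $(\tau,w)$, where $\tau$ is a track of level $b$ and $w\in W_b$. It is called first or last if $w$ is. The language has:
\begin{itemize}
\item the map $(\tau,w)\mapsto w$;
\item the \emph{step} map $(\tau,w)\mapsto(\tau,\rho w)$, defined when $w$ is not last;
\item the map sending a track to its first node, given by finitely many partial functions on powers of $N$;
\item predicates giving the kind of every node, and predicates giving the label of every \emph{last} node.
\end{itemize}
There is no symbol for the map $(\tau,w)\mapsto\tau$.

\emph{Carriers.} Each carrier $c$ has a level and a bit $h(c)$. For each hidden relation $R$ there are carriers $(b,R,\bar y)$, whose bit is the truth value of $R(\bar y)$ in $\B_b$. For each node $q=(\tau,w)$ and $1\leq j\leq k$ there is a carrier $(q,j)$, whose bit is the $j$-th entry of the label of $\tau$. The language has the maps naming the carriers in this way, but no symbol for $h$.

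If $q'$ is one step after $q$, the \emph{parent} of $(q',j)$ is $(q,j)$. If $q$ is the first node of the track $(b,\bar x)$, the parent of $(q,j)$ is $(b,R_j,\bar y_j)$. A carrier and its parent have the same level and bit. We call $(q,j)$ a \emph{leaf} if $q$ is last.

\emph{The cover.} For a carrier $c$ of level $b$, put $E_c=\{c\}\times W_b\times\mathbb Z/2$. Let $E$ be the union of these sets. The language has the projection $(c,w,\varepsilon)\mapsto(c,w)$ and the permutation
\[
\tilde\rho(c,w,\varepsilon)=
\begin{cases}
(c,\rho w,\varepsilon+h(c))&\text{if $w$ is last,}\\
(c,\rho w,\varepsilon)&\text{otherwise.}
\end{cases}
\]
It also has the \emph{link} $(c,w,\varepsilon)\mapsto(c',w,\varepsilon)$, where $c'$ is the parent of $c$, and a predicate $O$ for the points $(c,w,0)$ with $c$ a leaf. Links commute with $\tilde\rho$.

We let $T=\mathrm{Th}(M_0)$.

\subsection{The models and their rank}

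Let $M\models T$. Its base contains $\B$, whose elements we call standard. The \emph{skeleton} of $M$ is its restriction to the sorts $N,V,C$. The parent relation makes $C$ into a forest. Let $h_M(c)$ be the $j$-th entry of the label of $q$ if the connected component of $c$ contains a leaf $(q,j)$, and let $h_M(c)=0$ if it contains no leaf.

\begin{lemma}\label{cover}
The function $h_M$ is well defined. Over the skeleton, the cover of $M$ is isomorphic to the one given by the formulas above with $h_M$ in place of $h$. In particular, isomorphisms of skeletons extend to isomorphisms of models.
\end{lemma}

\begin{proof}
Since a component is a tree, the links identify all the covers $E_c$ above it with one another. If the component has a leaf, then $O$ supplies the coordinate $\varepsilon$.

At a standard level every component has a leaf, and different leaves give the same bit and the same coordinate. Indeed this is true in $M_0$, and it is first-order because the components of that level have bounded diameter.

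At a nonstandard level $b$, a component has at most one leaf. Suppose it has none. Every $\rho$-orbit in $W_b$ is infinite, so $E_c$ has a $\tilde\rho$-invariant section above each orbit. We take the union of these sections to be $\varepsilon=0$.
\end{proof}

We next describe the skeleton. The nonstandard part of $N$ is a union of $s$-chains of type $\mathbb Z$, each containing at most one marked point. The nonstandard levels form chains of type $\mathbb Z$ under $b\mapsto b^+$. The fibres of $X\to P$ and $P\to W$ above nonstandard points are infinite.

At a standard level $b$, the nodes are the pairs $(\tau,w)$. The label of $(b,\bar x)$ is determined by which subtuples of $\bar x$ lie in certain fixed finite sets of standard tuples.

At a nonstandard level $b$, cut the $\rho$-orbit of the first point between last and first. This divides $W_b$ into an \emph{initial piece} of type $\omega$, a \emph{final piece} of type $\omega^*$, and \emph{middle pieces} of type $\mathbb Z$. Above the initial piece, the nodes are again the pairs $(\tau,w)$. Above any other piece, the step map arranges the nodes into disjoint copies of that piece. Each copy has a kind, and a copy of the final piece also has a label belonging to its kind. Because of the spare tracks, every possibility occurs infinitely often. There is no further structure.

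\begin{lemma}\label{rank}
$T$ has finite Morley rank, with a bound depending only on $\chi$.
\end{lemma}

\begin{proof}
Let $M$ be a nonprincipal ultrapower of $M_0$ on $\omega$. It is $\aleph_1$-saturated, and its infinite definable sets have size $\kappa=2^{\aleph_0}$. It also has $\kappa$ many $s$-chains without a marked point, namely those through $n^2+n$ for $n$ nonstandard. Let $\Lambda$ be a union of $\kappa$ successor chains of type $\mathbb Z$, with a constant $0$. Identify each of the following with $\Lambda$:
\begin{itemize}
\item the set of nonstandard levels, with $b\mapsto b^+$ as successor;
\item each nonstandard $W_b$, with $\rho$ as successor and the first point as $0$;
\item each nonstandard fibre of $P\to W$ and of $X\to P$;
\item the nonstandard part of $H$;
\item the union of the $s$-chains without a marked point, with $s$ as successor.
\end{itemize}
Any other nonstandard number is $s^n(y)$ for a unique marked $y$ and a unique $n\in\mathbb Z$. Name the nodes above a middle or final piece by tuples $(w,K,\eta,\alpha)$, with $\eta\in K$ and $\alpha\in\Lambda$, so that a step changes only $w$. Here $K$ is the kind. On a final piece $\eta$ is the label, and on a middle piece it is only part of the name.

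By the description above and Lemma \ref{cover}, every element of $M$ now has a name consisting of finitely many elements of $\Lambda$ and a symbol from a countable set. Moreover $\mathrm{Aut}(\Lambda)$, acting on these names, acts by automorphisms of $M$.

Let $A\subseteq M$ be countable. The names of its elements involve countably many chains of $\Lambda$. The pointwise stabilizer of these chains and of $0$ fixes $A$ and is transitive on the rest of $\Lambda$. Consider any of the following sets, with its parameter in $A$: the set of levels, $H$, $W_b$, $\pi^{-1}(w)$, $X_p$, or the set of nodes above a point of a middle or final piece. Apart from countably many elements, it meets only finitely many orbits of the stabilizer. So it has finitely many nonalgebraic types over every such $A$, and its Morley rank is at most $1$.

We now use the inequality of Erimbetov and Shelah (see \cite[Theorem 1]{Z}). If a definable map has image of rank at most $\beta$ and fibres of rank at most $\alpha$, where $\alpha\geq1$, then its domain has rank at most $\alpha(\beta+1)$. It follows that the set of marked points has rank at most some absolute constant $\gamma$, and so does each of its translates by a power of $s$. Over any countable set, only one nonalgebraic type in $N$ avoids all these translates. Hence $N$ has rank at most $\gamma+1$, and its powers have finite rank.

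If $w$ has standard level or lies in an initial piece, the nodes above $w$ are in definable bijection with the tracks of its level. These form a finite union of definable subsets of powers of $N$. So the fibres of $V\to W$ have bounded finite rank, and $V$ has finite rank. The same follows for $C$. Finally, $E$ maps two-to-one onto a definable subset of $C\times W$.
\end{proof}

\begin{lemma}\label{ndop}
$T$ is NDOP and shallow.
\end{lemma}

\begin{proof}
We attach invariants to the nonstandard objects of a model. To $p\in P$ attach $|X_p|$. To $w\in W$ attach the number of points of $\pi^{-1}(w)$ with each invariant. To a piece attach the sequence of invariants of its points and, unless it is initial, the number of its copies of each kind and, if it is final, label. To a level attach the invariants of its initial and final pieces and the number of middle pieces with each invariant. To a chain of levels attach the sequence of their invariants. Sequences indexed by $\mathbb Z$ are taken up to shift.

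By Lemma \ref{cover} and the description of the skeleton, a model is determined by the number of chains of levels with each invariant, the size of $H$, and the number of unmarked $s$-chains. So $T$ has at most $\beth_n$ models of size $\aleph_\omega$, for some finite $n$. A countable superstable theory which has DOP or is deep has $2^\lambda$ models in each uncountable cardinality $\lambda$ \cite[Chapter X]{Sh}. These properties are absolute, so we may assume GCH, and then $\beth_n<2^{\aleph_\omega}$.
\end{proof}

\subsection{Reading the hidden relations}

Fix any model of $T$ and any linear order on it. From now on, \emph{definable} means definable with parameters in this ordered structure.

Let $c$ be a carrier of level $b$. Its \emph{pattern} $\pat(c)$ is the set of $w\in W_b$ such that $\tilde\rho$ does not send the smaller point above $(c,w)$ to the smaller point above $(c,\rho w)$. A subset $D$ of $W_b$ gives a section of $E_c$, which takes the larger point above $w$ exactly when $w\in D$. This section is $\tilde\rho$-invariant if and only if $\pat(c)=\partial D$, where
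\[
\partial D=\{w\in W_b:\text{exactly one of $w$ and $\rho w$ is in $D$}\}.
\]

We define a family $\F_b$ of subsets of each $W_b$. For $b_0$, take both subsets of the singleton $W_{b_0}$. Every other level has the form $b^+$. For $i,i'\in N$, put
\[
\Spl^b(i,i')=\{p\in P_{b^+}:\pat(b,G,i,x)\neq\pat(b,G,i',x)\text{ for some }x\in X_p\}.
\]
Let $\F_{b^+}$ consist of the sets $\pi\bigl(\Spl^b(i,i')\setminus\Spl^b(j,j')\bigr)$, for $i,i',j,j'\in N$.

For $c$ of level $b$, put $h^*(c)=0$ if $\pat(c)=\partial D$ for some $D\in\F_b$, and $h^*(c)=1$ otherwise. Note that $h^*(c)$ depends only on $b$ and $\pat(c)$. For each hidden relation $R$, let $R^b(\bar y)$ mean $h^*(b,R,\bar y)=1$. Call $b$ \emph{good} if $\forall\bar x\,\chi(b,\bar x)$ holds when each $R$ is read as $R^b$. All these notions are definable, uniformly in $b$.

\begin{lemma}\label{read}
A level $b$ is good if it satisfies the following two conditions.
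\begin{enumerate}[(i)]
\item Every definable subset of $W_b$ is in $\F_b$.
\item A definable subset of $W_b$ contains the last point if it contains the first point and contains $\rho w$ whenever it contains a point $w$ which is not last.
\end{enumerate}
In particular, $b_0$ is good.
\end{lemma}

\begin{proof}
By (i), $h^*(c)=0$ if and only if $E_c$ has a definable invariant section. Links are definable isomorphisms, so a carrier and its parent have the same value of $h^*$.

Let $c=(q,j)$ be a leaf, and let $\eta$ be the label of $q$. If $\eta_j=0$, then $O$ gives a definable invariant section of $E_c$. If $\eta_j=1$, then $\tilde\rho$ preserves $O$ except when passing from last to first. Suppose in this case that there is a definable invariant section. Replacing it by its complement if necessary, we may assume that it agrees with $O$ at the first point. By (ii) it agrees with $O$ at the last point, and applying $\tilde\rho$ gives a contradiction. Thus $h^*(q,j)=\eta_j$ in both cases.

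Call a node $q$ \emph{wrong} if the vector $(h^*(q,j))_{1\leq j\leq k}$ is not in the kind of $q$. We have just seen that no last node is wrong. A step from a wrong node leads to a wrong node. Applying (ii) to the set of $w$ with a wrong node above them, we find that no first node is wrong. At the first node of the track $(b,\bar x)$, the vector consists of the truth values of the atoms $R_j^b(\bar y_j)$, and the kind is $K(b,\bar x)$. So $\chi(b,\bar x)$ holds.
\end{proof}

Call a good level $b$ \emph{sound} if every nonempty definable subset of $U^b$ has a $\prec^b$-least element. By (U1), we can then argue by induction along $U^b$ for definable properties.

\begin{lemma}\label{next}
If $b$ is sound, then the relations $R^b$ satisfy $\Theta(b)$, and $b^+$ is good.
\end{lemma}

\begin{proof}
We omit the superscript on the hidden relations. By (U4) and induction on $u$, the relation $R_\psi(\bar y,u)$ holds exactly when some $z\preceq u$ satisfies $\psi^\circ(\bar y,z)$. Hence each subformula $\psi$ of $\Theta$ is equivalent to $\psi^\circ$ on $U$, and $\Theta$ holds.

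We check the conditions of Lemma \ref{read} for $b^+$. By (U2), $W_{b^+}\subseteq U$. If a set as in (ii) omitted some point, the least omitted point would be $\rho w$ for some $w$ which is not last. By (b) the set would contain $w$, a contradiction.

For (i), we first observe that every definable $Y\subseteq\Sm^3$ has the form $[e]$. By (c) there is a least $e$ with $Y\subseteq[e]$, and by (c) again $[e]$ has no element outside $Y$.

Now let $D\subseteq W_{b^+}$ be definable. Using (U2), choose $e$ and $f$ with
\begin{align*}
[e]&=\{(i,x,v): i\in\Sm,\ x\text{ in a block of level }b^+,\ v\in\pat(b,G,i,x)\},\\
[f]&=\{(w,w,w):w\in D\}.
\end{align*}
The truth value of $G(i,x)$ is determined by $\pat(b,G,i,x)$, so $e$ is faithful. For small $i,i'$ we have $\Spl_e(i,i')=\Spl^b(i,i')$. Thus (d) gives $D\in\F_{b^+}$.
\end{proof}

\subsection{Interpreting arithmetic}

A \emph{number system} is a triple $(I,\Add,\Mul)$ such that $I\subseteq N$ contains $0$ and is closed under $s$, the relations $\Add$ and $\Mul$ are subsets of $I^3$, and $\Pi$ holds when its variables range over $I$.

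\begin{lemma}\label{system}
Every ordered model of $T$ has a definable number system.
\end{lemma}

\begin{proof}
Suppose first that some good level $b$ is not sound. Let $Z\subseteq U^b$ be definable and nonempty, with no least element. Let $I$ be the set of elements of $U^b$ below all of $Z$. By (U1), $I$ contains $0$ and is closed under $s$. By (U3), the restrictions of $\Add^b$ and $\Mul^b$ make it a number system.

Now suppose that every good level is sound. Let $I$, $\Add$ and $\Mul$ be the unions of the relations $U^b$, $\Add^b$ and $\Mul^b$ over all good $b$. These unions are definable, and $0\in I$ because $b_0$ is good. Let $x\in U^b$ with $b$ good. If $x\neq b^+$, then $sx\in U^b$. If $x=b^+$, then $x$ is a good level by Lemma \ref{next}, and $sx\in U^{b^+}$ by (U1) at that level. So $I$ is closed under $s$.

We claim that the sets $U^b$, for $b$ good, form a chain. Suppose that $a,b$ are good and $U^b\not\subseteq U^a$. Let $x$ be the $\prec^b$-least element of $U^b\setminus U^a$. Then $x=sy$ with $y\in U^a\cap U^b$, and (U1) forces $y=a^+$. The set $\{z\in U^b:z\preceq^b y\}$ contains $0$ and is closed under $s$ except at $a^+$. By induction along $U^a$, it contains $U^a$. This proves the claim.

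If $U^a\subseteq U^b$, then (a) and induction on the second argument give first $\Add^a\subseteq\Add^b$ and then $\Mul^a\subseteq\Mul^b$. So the variables and hypotheses of any instance of a sentence of $\Pi$ are all accounted for at a single good level. By (U3) the conclusion holds at that level, and hence in the union.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduced}]
Condition (1) is given by Lemmas \ref{rank} and \ref{ndop}.

For a given triple of formulas, defining a number system is a first-order condition on the parameters. By Lemma \ref{system} and compactness, there are finitely many triples such that, in every ordered model, one of them defines a number system for some parameters. Let $(I,\Add,\Mul)$ be the intersection of all the number systems defined by these triples. It is a number system, because the sentences of $\Pi$ are Horn. It is defined without parameters, by the same formulas in every ordered model.

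We shorten $I$ in Solovay's manner. Put
\begin{align*}
I_1&=\{y\in I:\forall x\in I\ \exists z\in I\ \Add(x,y,z)\},\\
I_2&=\{y\in I_1:\forall x\in I_1\ \exists z\in I_1\ \Mul(x,y,z)\}.
\end{align*}
By the recursion rules in $\Pi$, the set $I_1$ contains $0$ and is closed under $s$. If $y,y'\in I_1$, then $y+y'$ exists in $I$. So does $(x+y)+y'$ for each $x\in I$, and associativity gives $y+y'\in I_1$.

Since $I_1$ is closed under addition, the recursion rules show that $I_2$ contains $0$ and is closed under $s$. Let $y,y'\in I_2$ and $x\in I_1$. Then $y+y'$, $yy'$, $xy+xy'$ and $(xy)y'$ all exist in $I_1$. Distributivity and associativity give $y+y'\in I_2$ and $yy'\in I_2$.

Thus $(I_2;0,s,+,\times,H\cap I_2)$ is a structure with total operations. It satisfies $\sigma$, which is part of $\Pi$. It contains the standard numbers. On them, the recursion rules give the usual $+$ and $\times$, and $T$ determines $H$.
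\end{proof}

\begin{rem}
The order was used only to choose one of the two points above each pair $(c,w)$. So Theorem \ref{main} also holds for expansions by a tournament, and every expansion of $T$ with definable Skolem functions interprets a model of $S$. By contrast, an NSOP$_1$ theory which eliminates $\exists^\infty$ has an NSOP$_1$ expansion with Skolem functions \cite{KR}.
\end{rem}

\section*{Appendix: coding a theory by one universal sentence}
\setcounter{section}{1}\setcounter{thm}{0}
\renewcommand{\thesection}{\Alph{section}}

The following is a variant of the argument of \cite{CV}. Together with Proposition \ref{reduced}, it proves Theorem \ref{main}.

\begin{prop}
There is a universal sentence $\sigma$ with the following property. For every consistent countable theory $S$, there is an infinite set $H$ of even squares such that $\NN_H\models\sigma$, and a single interpretation without parameters yields a model of $S$ in every model of $\sigma$ having $\NN_H$ as a substructure.
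\end{prop}

\begin{proof}
Let $Y\subseteq\NN$ code the atomic diagram of a countable model of $S$. That model is interpretable without parameters in $\mathfrak A_0=(\NN;+,\times,Y)$, where we regard $+$ and $\times$ as relations. So it suffices to interpret a model of $\mathrm{Th}(\mathfrak A_0)$.

Expand $\mathfrak A_0$ to a structure $\mathfrak A$ by adding the following:
\begin{itemize}
\item $0$ and $s$;
\item a binary function $(a)_i$ such that the sequences $((a)_i)_{i\in\NN}$ are exactly the eventually zero ones;
\item a predicate for the codes of formulas of $\mathfrak A_0$, and functions which form the codes of atomic formulas, negations, conjunctions and existential quantifications;
\item the relation $\Sat(f,a)$, saying that the formula with code $f$ holds in $\mathfrak A_0$ under the assignment $v_i\mapsto(a)_i$.
\end{itemize}
Let $\sigma_0$ be the conjunction of Tarski's finitely many clauses for $\Sat$ and the statement that any one entry of a sequence can be changed to any value. Suppose that $\mathfrak A\subseteq\mathfrak A'\models\sigma_0$. By induction on a standard formula $\phi$, the relation $\Sat(\ulcorner\phi\urcorner,a)$ expresses in $\mathfrak A'$ that $\phi$ holds under the assignment $a$. For each sentence $\phi$ true in $\mathfrak A_0$, the atomic statement $\Sat(\ulcorner\phi\urcorner,0)$ passes from $\mathfrak A$ to $\mathfrak A'$. Hence $\mathfrak A'\models\mathrm{Th}(\mathfrak A_0)$. Adding finitely many Skolem functions to $\mathfrak A$, we may assume that $\sigma_0$ is universal. Neither the language nor $\sigma_0$ depends on $Y$.

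The polynomial $\langle x,y\rangle=(x+y)^2+x+1$ is injective on $\NN^2$ and exceeds its arguments. Number the symbols of $\mathfrak A$, including equality. To a symbol $F$ with number $l$ and arity $n$, attach the polynomial
\[
t_F(x_1,\dots,x_n)=\langle l,\langle x_1,\dots\langle x_n,0\rangle\dots\rangle\rangle.
\]
These polynomials are injective, have disjoint ranges and exceed their arguments. Define $g:\NN\to\mathfrak A$ recursively by $g(t_F(\bar x))=F(g(\bar x))$ for function and constant symbols $F$, and by $g(x)=0$ elsewhere. It is onto, since $0$ and $s$ are among these symbols. Put
\[
H=\{4\,t_R(\bar x)^2: R\text{ a relation symbol or equality, }\mathfrak A\models R(g(\bar x))\}.
\]
This is an infinite set of even squares.

Translate each function or constant symbol $F$ as $t_F$, and each relation $R(\bar x)$, including equality, as $H(4\,t_R(\bar x)^2)$. Let $\sigma$ say that the translation of equality is a congruence and that the translation of $\sigma_0$ holds. This sentence is universal, independent of $S$, and true in $\NN_H$, where the quotient by the congruence is $\mathfrak A$. In any model of $\sigma$ extending $\NN_H$, the quotient is a model of $\sigma_0$ extending $\mathfrak A$. It therefore satisfies $\mathrm{Th}(\mathfrak A_0)$.
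\end{proof}

\end{document}
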